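# Parabolic maps with spin: A proof of generic spectral statistics at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haag and Keppeler observed numerically that quantised parabolic maps of the torus follow the circular unitary ensemble (CUE) once they are coupled to a spin ½, although their classical limit is not mixing. We prove that this happens for irrational skew maps in a weak, smooth random field. The field tends to zero with all its derivatives and needs only a power of $\log N$ Fourier modes, where $N$ is the inverse Planck constant. If its strength exceeds $N^{-1/2}$ by a slowly growing factor, the local eigenangle statistics, the level spacing distribution and the smoothed form factor converge to those of the CUE. Convergence holds along a set of $N$ of upper density one, and of density one for Diophantine maps. The threshold is sharp, and the transition is described by Dyson's Brownian motion. In the same field, Diophantine Kronecker maps keep a rigid spectrum.

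## 1 Introduction

Bohigas, Giannoni and Schmit [1] conjectured that classically chaotic systems generically have the spectral statistics of random matrices. It is not known how much chaos is needed. Irrational skew maps of the torus are a natural test case, since they are uniquely ergodic, not mixing, and of zero entropy. Their quantisation by Marklof and Rudnick [2] has an arithmetic spectrum, whose spacing distribution has no limit [3].

Haag and Keppeler [4] coupled skew maps and Kronecker maps to a spin ½ by the procedure of [5], which leaves the classical map unchanged. They found CUE statistics numerically, and suggested that ergodicity might suffice once degeneracies are lifted. Their trace formulae do not distinguish generic from non-generic statistics, as they point out. Giraud, Marklof and O'Keefe [6] later saw random matrix statistics numerically for another quantisation of the skew map. They also showed, by first-order perturbation theory, that its rigid spectrum begins to deform under a perturbation of size $N^{-1/2}$.

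To our knowledge, no limit theorem of random matrix type has been published for these maps. For smooth random perturbations of Anosov systems, Moy [7] proves universal fluctuations in windows far wider than the level spacing. At the scale of the level spacing, the general universality theorems require a full Gaussian matrix as a summand [8], or a covariance bounded below by that of such a matrix [9]. This amounts to about $N^2$ random parameters, which a smooth field cannot supply.

We prove CUE statistics for the skew map with spin (Theorem 1) and identify the whole transition (Theorem 2). The main observation is that the shear transports each Fourier mode along a line in frequency space. One period of such a line therefore acts on the eigenstates like the whole line, and a few lines reproduce the covariance of the Gaussian unitary ensemble (GUE). Kronecker maps have no shear, and for them the conclusion fails (Theorem 3). Our field is random and depends on $N$. The fixed field of order one used in the numerics of [4] is not covered.

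The comparison argument is in the spirit of Green function comparison [10]. The solution of Dyson's model [11] that we use extends the case of equidistant initial levels treated by Forrester [12] and Katori [13].

Section 2 recalls the quantised skew map, and section 3 introduces the spin and states the results. Section 4 treats the matrix elements of the field, section 5 the comparison with Brownian motion, and section 6 the relaxation to the CUE. Kronecker maps are discussed in section 7, and we conclude in section 8. The Egorov property and a counting lemma are proved in two appendices.

## 2 Quantum mechanics of skew maps

The skew map is
$$S_\beta:(p,q)\mapsto(p+\beta,\;q+2p)\pmod 1 .$$
For irrational $\beta$ it is uniquely ergodic but not mixing [14]. We call $\beta$ Diophantine if $\|n\beta\|\ge cn^{-\tau}$ for some $c,\tau>0$ and all $n\ge1$, where $\|\cdot\|$ is the distance to $\mathbb Z$. We write $e(x)=e^{2\pi ix}$, $e_N(x)=e(x/N)$ and $|x|_N=\operatorname{dist}(x,N\mathbb Z)$.

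On momentum states $|P\rangle$, $P\in\mathbb Z_N$, let $X|P\rangle=|P+1\rangle$ and $Z|P\rangle=e_N(P)|P\rangle$. Weyl quantisation is given by $\operatorname{Op}(e(nq+mp))=e_N(nm/2)X^nZ^m$. With $b$ the integer nearest to $N\beta$, the quantum map of [2,4] is
$$U_0|P\rangle=e_N(-P^2)\,|P+b\rangle .$$
Direct computation gives
$$U_0^{-1}X^nZ^mU_0=e_N(n^2+mb)\,X^nZ^{m+2n}. \tag{2.1}$$

Put $D=\gcd(b,N)$ and $M=N/D$. Each residue class $P\equiv c \pmod D$ is a single cycle of $P\mapsto P+b$. It therefore carries an eigenvector $\varphi_c$ of constant modulus $M^{-1/2}$. The vectors
$$\varphi_j=Z^\ell\varphi_c,\qquad j=(c,\ell)\in\mathbb Z_D\times\mathbb Z_M,$$
defined up to phases, form an orthonormal eigenbasis. We write $e_N(a_j)$ for the eigenvalues and $j+w=(c,\ell+w)$. By (2.1),
$$a_{j+w}=a_j-wb \pmod N. \tag{2.2}$$
Thus each class contributes an arithmetic progression of step $D$. Since $U_0^N$ is a scalar, all differences $a_j-a_k$ are integers.

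## 3 Skew maps with spin – generic statistics

For $K\in\mathbb N$ consider the random trigonometric polynomial
$$f(q,p)=\sqrt2\operatorname{Re}\sum_{K\le n<2K}\ \sum_{-n\le m<n}\frac{\xi_{nm}}{\sqrt{2nK}}\;e(nq+mp),$$
where the $\xi_{nm}$ are independent standard complex Gaussians. It has unit variance. For each $n$, the frequencies $m$ form one period of the shear $m\mapsto m+2n$.

Take independent copies $f_1,f_2,f_3$ and set $\mathbf B=(f_1,f_2,\sqrt2f_3)$. We add a constant field along the $z$-axis, parametrised by $\rho\in\mathbb R/N\mathbb Z$. The map with spin acts on $\mathbb C^N\otimes\mathbb C^2$ by
$$U=U_*\,e^{iA},\qquad U_*=U_0\otimes e_N(\rho\sigma_z),\qquad A=\lambda\operatorname{Op}(\boldsymbol\sigma\cdot\mathbf B). \tag{3.1}$$
This is the coupling of [4,5], with the exponential taken after quantisation so that $U$ is exactly unitary.

Put $t=\lambda^2N$ and $L=(1+t)\log N$. Both $t$ and $K$ may depend on $N$, and throughout we assume
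$$L^\gamma\le K=N^{o(1)}, \tag{3.2}$$
where $\gamma$ is a sufficiently large absolute constant. An example is $t=\log\log N$ and $K=\lceil\log N\rceil^{2\gamma}$.

An event has *overwhelming probability* if it fails with probability $O(N^{-c})$ for every $c$. With overwhelming probability all $|\xi_{nm}|\le\log N$. Then $\|A\|$ and each $C^r$ norm of $\lambda\mathbf B$ are at most $N^{-1/2+o(1)}$, and the classical limit on the torus is still $S_\beta$ (appendix A).

Write the eigenvalues of $U$ as $e_N(x_j)$, and extend the levels periodically to an increasing sequence $(x_j)_{j\in\mathbb Z}$. The unfolded eigenangles are $\vartheta_j=2x_j$. Let
$$\Xi_\vartheta=\sum_j\delta_{\vartheta_j-\vartheta},\qquad I_N(s)=\frac1{2N}\#\{1\le j\le 2N:\vartheta_{j+1}-\vartheta_j\le s\}.$$
The local limit of the CUE is the sine process, which is determinantal with kernel $\sin\pi(\vartheta-\vartheta')/\pi(\vartheta-\vartheta')$. We denote its spacing distribution by $I_{\rm CUE}$.

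**Theorem 1.** *Let $\beta$ be irrational, let $t\to\infty$, and let $\rho$ be uniformly distributed and independent of $\mathbf B$. There is a set $\mathcal N\subset\mathbb N$ of upper density one, and of density one if $\beta$ is Diophantine, along which the following limits hold in probability.*

*(i) For every bounded, vaguely continuous function $\Psi$ of point configurations,*
$$\frac1{2N}\int_0^{2N}\Psi(\Xi_\vartheta)\,d\vartheta\to\mathbb E_{\rm sine}\Psi .$$

*(ii) $\sup_s|I_N(s)-I_{\rm CUE}(s)|\to0$.*

*(iii) For every $h\in C_c^\infty(0,\infty)$,*
$$\frac1{2N}\sum_{l}h\Big(\frac l{2N}\Big)\frac{|\operatorname{Tr}U^l|^2}{2N}\to\int_0^\infty h(\tau)\min(\tau,1)\,d\tau .$$

These statements concern the spectrum of a single typical map, not an ensemble average.

The exceptional parameters can be described explicitly. Put $Q=K^{1/3}$. For integers $-M/2<w\le M/2$ put $r(w)=\min(2,N/(K|w|))$, with $r(0)=2$. We call $(N,\rho)$ *admissible* if
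$$D\le\log N,\qquad |wb|_N>Q\ \text{ for all integers }0<w\le N/Q^2, \tag{3.3}$$
$$\sum_{\pm}\sum_w\frac{r(w)}{1+|wb\pm2\rho|_N}\le\frac1Q. \tag{3.4}$$
Condition (3.3) is studied in appendix B. The left side of (3.4) has $\rho$-average $O(K^{-1}\log^2N)$, so (3.4) fails with probability $O(Q^{-2}\log^2N)$.

Let $W$ be Brownian motion on $\mathrm U(2N)$, for the metric $\operatorname{Tr}Y^*Y$, started at the identity and stopped at time $t_*=2t/N^2$. The eigenvalues of $U_*W$ are those of Dyson's model started from the spectrum of $U_*$.

**Theorem 2.** *Let $N\to\infty$ through admissible pairs, with any $t$ allowed by (3.2).*

*(i) For real $h\in C_c(\mathbb R)$ and uniformly random $\vartheta$, the values of $\mathbb E\exp(i\int h\,d\Xi_\vartheta)$ for $U$ and for $U_*W$ differ by $o(1)$.*

*(ii) Suppose that $t\to0$ and $D$ is bounded. For every $\varepsilon>0$, the expected proportion of levels of $U$ at distance more than $\varepsilon$ from the levels of $U_*$ tends to zero.*

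Hence the transition takes place at $\lambda\asymp N^{-1/2}$.

In the proofs, $N$ is large and $(N,\rho)$ is admissible. The letter $C$ denotes absolute constants, independent of $\gamma$, which may change from line to line. Constants implied by $\ll$ may depend on fixed test functions and test points.

## 4 Matrix elements of the field

Let $H=\operatorname{Op}(f)$ and $H_{jk}=\langle\varphi_j|H|\varphi_k\rangle$. For four indices define
$$\mathcal C=N\,\mathbb E\,H_{jk}\overline{H_{j'k'}},\qquad \Delta=(a_k-a_j)-(a_{k'}-a_{j'})\in\mathbb Z_N .$$

**Lemma 1.** *(a) If $\Delta\ne0$, then $|\mathcal C|\le D\eta(\Delta)$, for a function $\eta\ge0$ satisfying*
$$\sum_{\Delta\neq0}\frac{\eta(\Delta)}{|\Delta|_N}\ll\frac{\log N}K .$$

*(b) If $\Delta=0$, then $\mathcal C=0$ unless $(j',k')=(j+w,k+w)$ for some $w$. In that case $|\mathcal C|\le r(w)$, and for $w=0$ we have $|\mathcal C-1|\le D/K$.*

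*Proof.* Put $v_{jk}(n,m)=\langle\varphi_j|X^nZ^m|\varphi_k\rangle$ and $h_n(m)=v_{jk}(n,m)\overline{v_{j'k'}(n,m)}$. Then $\mathcal C$ is the mean of
$$\frac NK\sum_{K\le n<2K}\frac1{2n}\sum_{-n\le m<n}h_n(m) \tag{4.1}$$
and of the same expression with $(j,k,j',k')$ replaced by $(k',j',k,j)$. The replacement preserves $\Delta$, so it suffices to estimate (4.1).

By (2.1), $h_n(m+2n)=e_N(\Delta)h_n(m)$. In the expansion $h_n(m)=\sum_{y\in\mathbb Z_N}\hat h_n(y)e_N(my)$, therefore, only $y$ with $2ny\equiv\Delta \pmod N$ occur. Parseval's identity gives
$$\frac1N\sum_{m\in\mathbb Z_N}|v_{jk}(n,m)|^2=\sum_P|\varphi_j(P+n)|^2|\varphi_k(P)|^2\le\frac1M .$$
Hence $|\hat h_n(y)|\le1/M$ by the Cauchy–Schwarz inequality. For $y\ne0$, the average of $e_N(my)$ over $-n\le m<n$ has modulus
$$\mathcal D_n(y)=\frac{|\sin(2\pi ny/N)|}{2n\,|\sin(\pi y/N)|}\le\frac{\pi\,|2ny|_N}{4n\,|y|_N}. \tag{4.2}$$
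Part (a) follows with $\eta(\Delta)=K^{-1}\sum_n\sum_{2ny\equiv\Delta}\mathcal D_n(y)$, because $\sum_{y\neq0}\pi/(4n|y|_N)\ll K^{-1}\log N$.

If $\Delta=0$, then (4.2) vanishes for every $y\neq0$ that occurs. The average over one period of the shear is thus exactly
$$\hat h_n(0)=\sum_P\overline{\varphi_j(P+n)}\,\varphi_{j'}(P+n)\;\varphi_k(P)\,\overline{\varphi_{k'}(P)} .$$
This vanishes unless $j'=j+w$ and $k'=k+w'$ for some $w,w'$. By (2.2), $\Delta=0$ forces $w'=w$ in $\mathbb Z_M$.

Then $\hat h_n(0)=e_N(wn)/M$ for $n$ in one residue class modulo $D$, and $\hat h_n(0)=0$ for other $n$. This holds up to a phase independent of $n$, which equals one if $w=0$. The class meets $[K,2K)$ in a number of points differing from $K/D$ by at most one. This gives the estimate for $w=0$ and the bound $2$ for all $w$. For $w\ne0$ the sum over $n$ is geometric with ratio $e(w/M)$, so (4.1) is at most $(D/K)\,M/(2|w|)$. ∎

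We now include the spin. The eigenbasis of $U_*$ is labelled by $\mu=(j,s)$ with $s=\pm1$, and the levels are $a_\mu=a_j+s\rho$. Put
$$V=\frac{N}{2\pi}A,\qquad v=\frac t{2\pi^2}.$$
With $H_i=\operatorname{Op}(f_i)$, the diagonal spin blocks of $A/\lambda$ are $\pm\sqrt2H_3$, and the off-diagonal ones are $H_1\mp iH_2$. Hence
$$\mathbb E\,V_{\mu\nu}\overline{V_{\mu'\nu'}}=v\,\chi\,\mathcal C .$$
Here $\chi=1$ if the two entries lie in the same spin block, $\chi=-1$ if they lie in opposite diagonal blocks, and $\chi=0$ otherwise. Whenever $\chi\neq0$, the spin shifts cancel and $\Delta=(a_\nu-a_\mu)-(a_{\nu'}-a_{\mu'})$.

The deviation from the GUE covariance is
$$\varepsilon(\mu\nu;\mu'\nu')=|\chi\,\mathcal C-\delta_{\mu\mu'}\delta_{\nu\nu'}|\le3 .$$
It is not uniformly small, but it is small in the weighted sense that we need. Fix $E\in\mathbb R$ and put
$$u_\mu=\frac1{1+|a_\mu-E|_N},\qquad p_{\mu\nu}=\delta_{\mu\nu}u_\mu+u_\mu u_\nu .$$

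**Lemma 2.** *Uniformly in $E$,*
$$\sum_{\mu,\nu,\mu',\nu'}\varepsilon(\mu\nu;\mu'\nu')\,\big(p_{\mu\nu}p_{\mu'\nu'}+p_{\mu\mu'}p_{\nu\nu'}\big)\le\frac{L^C}Q .$$

*Proof.* A half-open unit interval contains at most $2D$ levels, so $\sum u_\mu$ and $\sum p_{\mu\nu}$ are at most $L^C$. Also $u_\mu u_\nu\le(u_\mu+u_\nu)/(1+|a_\mu-a_\nu|_N)$. Consequently, for every $x$,
$$\sum_{\mu,\nu:\ a_\nu-a_\mu=x}p_{\mu\nu}\le\frac{L^C}{1+|x|_N}. \tag{4.3}$$

Consider first the terms with $\Delta\ne0$. In either product of weights, $\Delta$ is the difference of the level differences of the two pairs. One of these has modulus at least $|\Delta|_N/2$. Summing freely over the other pair and using (4.3), we see that the quadruples with given $\Delta$ have total weight at most $L^C/|\Delta|_N$. By Lemma 1(a), these terms contribute at most $L^C/K$.

If $\Delta=0$ and $\chi\mathcal C\neq0$, then $(\mu',\nu')$ arises from $(\mu,\nu)$ by a shift $w$ and possibly a reversal of two equal spins. Thus $a_{\mu'}-a_\mu=a_{\nu'}-a_\nu=x$, with $x=-wb$ or $x=-wb\mp2\rho$. In this situation
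$$p_{\mu\nu}p_{\mu'\nu'}\le3\delta_{\mu\nu}u_\mu u_{\mu'}+(u_\mu u_{\mu'})(u_\nu u_{\nu'}).$$
By (4.3), both products therefore have total weight at most $L^C/(1+|x|_N)$. Lemma 1(b) bounds the contribution by
$$L^C\Big(\frac DK+\sum_{w\ne0}\frac{r(w)}{1+|wb|_N}+\sum_\pm\sum_w\frac{r(w)}{1+|wb\pm2\rho|_N}\Big).$$

The last sum is at most $1/Q$ by (3.4). In the middle sum, (3.3) shows that the residues $wb$ with $|w|\le N/(2Q^2)$ are more than $Q$ apart, so those with $w\neq0$ contribute $O(Q^{-1}\log N)$. For the remaining $w$ we have $r(w)\le2Q^2/K=2/Q$, and the residues $wb$ are distinct integers. They too contribute $O(Q^{-1}\log N)$. ∎

## 5 Comparison with Brownian motion

We probe the spectrum with the function
$$\psi(x)=\frac12\log\frac{x^2+4}{x^2+1},\qquad \int\psi(x)e^{-ikx}dx=\pi\,\frac{e^{-|k|}-e^{-2|k|}}{|k|}>0 .$$
It satisfies $\psi(x)\asymp(1+x^2)^{-1}$ and $|\psi'|\ll\psi$. For a unitary matrix $U$ with levels $x_j$, the product formula for the sine gives
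$$d_U(y):=\sum_{j\in\mathbb Z}\psi(y-x_j)=\sum_{j=1}^{2N}\log\left|\frac{\sin\big(\pi(y+2i-x_j)/N\big)}{\sin\big(\pi(y+i-x_j)/N\big)}\right| .$$

**Proposition 1.** *Fix $y_1,\dots,y_k\in\mathbb R$ and $F\in C^2(\mathbb R^k)$ whose first and second derivatives grow at most quadratically. Uniformly in $E$,*
$$\mathbb E\,F\big((d_U(E+y_i))_i\big)-\mathbb E\,F\big((d_{U_*W}(E+y_i))_i\big)\ll\frac{L^C}Q .$$

The right side tends to zero once $\gamma$ is large enough. The proof has four steps.

**A determinant formula.** For a Hermitian matrix $V$ let
$$U[V]=U_*\,(1+i\pi V/N)(1-i\pi V/N)^{-1},\qquad g(z)=\operatorname{diag}\Big(\frac\pi N\cot\frac{\pi(z-a_\mu)}N\Big).$$
Multiplying out gives
$$\det(e_N(z)-U[V])\,\det(1-i\pi V/N)=\det(e_N(z)-U_*)\,\det(1-g(z)V).$$
Therefore
$$d_{U[V]}(y)=d_{U_*}(y)+\log|\det(1-g(y+2i)V)|-\log|\det(1-g(y+i)V)|. \tag{5.1}$$

From now on $\operatorname{Re}z-E$ is bounded and $1\le\operatorname{Im}z\le2$. Then $|g_\mu|\ll u_\mu$ and $|g'_\mu|\ll u_\mu^2$. Moreover $\operatorname{Im}g_\mu^{-1}\ge(N/\pi)\tanh(\pi/N)\ge\frac12$. Hence $G=(g^{-1}-V)^{-1}$ exists, and $\|G\|\le2$. The first two derivatives of $\log\det(1-gV)$ in a direction $Y$ are
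$$-\operatorname{Tr}GY\qquad\text{and}\qquad-\operatorname{Tr}GYGY. \tag{5.2}$$

**Resolvent bounds.** Let $V$ again be the matrix of section 4. Let $V'$ be an independent GUE matrix with $\mathbb E|V'_{\mu\nu}|^2=v$, and put $V_\tau=\sqrt\tau\,V+\sqrt{1-\tau}\,V'$. We claim that for each $\tau\in[0,1]$, with overwhelming probability, the quantities formed with $V_\tau$ satisfy
$$|G_{\mu\nu}|\le L^Cp_{\mu\nu},\qquad d_{U[V_\tau]}(E+y_i)\le L^C. \tag{5.3}$$

For $R\ge1$ let $\Lambda$ be diagonal with entries $\Lambda_\mu=1/(R+|a_\mu-E|_N)\le u_\mu$. Put $\tilde V=\Lambda^{1/2}V_\tau\Lambda^{1/2}$. The matrix $\mathbb E\tilde V^2$ equals $v(\operatorname{Tr}\Lambda)\Lambda$ plus an error. The squared Hilbert–Schmidt norm of the error is at most
$$v^2\sum_{\mu,\mu'}u_\mu u_{\mu'}\Big(\sum_\nu u_\nu\,\varepsilon(\mu\nu;\mu'\nu)\Big)^2\le L^C\sum_{\mu,\mu',\nu}\varepsilon(\mu\nu;\mu'\nu)\,p_{\mu\mu'}p_{\nu\nu}\le\frac{L^C}Q ,$$
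by Lemma 2. Thus $\|\mathbb E\tilde V^2\|\le L^{C_1}(R^{-1}+Q^{-1/2})$, with $C_1$ independent of $R$. Take $R=2L^{C_1+4}$, and take $\gamma$ so large that this bound is at most $L^{-4}$.

A centred Gaussian Hermitian matrix $Y$ of size $n$ satisfies $\mathbb P(\|Y\|\ge x)\le2n\exp(-x^2/2\|\mathbb EY^2\|)$ [15]. Also, the entries of $V_\tau$ have variance at most $L$. So with overwhelming probability
$$\|\tilde V\|\le1/L,\qquad\max_{\mu,\nu}|(V_\tau)_{\mu\nu}|\le L^2. \tag{5.4}$$

Assume (5.4), and put $g_R=(g^{-1}+iR)^{-1}$ and $G_R=(g^{-1}+iR-V_\tau)^{-1}$. Since $|g_\mu^{-1}+iR|\ge\max(R,|g_\mu^{-1}|)$, the diagonal matrix $\Gamma=\Lambda^{-1}g_R$ has norm $O(1)$. So does
$$\Lambda^{-1/2}G_R\Lambda^{-1/2}=\Gamma(1-\tilde V\Gamma)^{-1}.$$
The resolvent identity $G=G_R+iRG_R^2-R^2G_RGG_R$, together with $\|\Lambda\|\le1/R$ and $\|G\|\le2$, yields
$$\|\Lambda^{-1/2}G\Lambda^{-1/2}\|\ll R .$$

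Now $G=g+g\Theta g$ with $\Theta=V_\tau+V_\tau GV_\tau$. By (5.4), each column of $\Lambda^{1/2}V_\tau$ has squared length at most $L^4\operatorname{Tr}\Lambda$. Hence $|\Theta_{\mu\nu}|\le L^C$, which proves the first bound in (5.3). The second follows from (5.1), since $d_{U_*}\ll D$ and $\partial_z\log\det(1-gV_\tau)=-\operatorname{Tr}g'\Theta$.

**Interpolation.** Let $\Phi(V)=F((d_{U[V]}(E+y_i))_i)$. By Gaussian integration by parts, $\frac d{d\tau}\mathbb E\Phi(V_\tau)$ is half the expected Hessian of $\Phi$ at $V_\tau$, contracted with the difference of the covariances of $V$ and $V'$.

By (5.1) and (5.2), the Hessian is a linear combination of the quadratic forms
$$\operatorname{Tr}G_1Y\operatorname{Tr}G_2Y=\sum(G_1)_{\nu\mu}(G_2)_{\mu'\nu'}\,Y_{\mu\nu}\overline{Y_{\mu'\nu'}},$$
$$\operatorname{Tr}G_1YG_1Y=\sum(G_1)_{\mu'\mu}(G_1)_{\nu\nu'}\,Y_{\mu\nu}\overline{Y_{\mu'\nu'}} .$$
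Here $G_1,G_2$ are resolvents as above or their adjoints. On the event (5.3) the coefficients are $O(L^C)$, and Lemma 2 bounds the contraction by $O(L^C/Q)$. Off this event the contraction is at most a power of $N$, because $\|G\|\le2$ and $d\ll N$. Integrating over $\tau$, we obtain
$$\mathbb E\Phi(V)-\mathbb E\Phi(V')\ll L^C/Q. \tag{5.5}$$

**Return to the unitary maps.** Multiplying a unitary matrix by $e^{iY}$ moves its levels $x_j$ by at most $N\|Y\|/2\pi$, as one sees by following them along $e^{isY}$. The exponential $e^{iA}$ and the Cayley transform $(1+iA/2)(1-iA/2)^{-1}$ differ by such a factor, with $\|Y\|\le\|A\|^3$. So, with overwhelming probability, the levels of $U$ and $U[V]$ agree up to $N^{-1/2+o(1)}$. The same holds for $U_*e^{iA'}$ and $U[V']$, where $A'=2\pi V'/N$.

It remains to compare $e^{iA'}$ with $W$. The matrix $A'$ is Hermitian Brownian motion at time $t_*$. Its ordered eigenvalues $h_j$ and the eigenangles $\theta_j$ of the unitary motion start at zero and solve [11]
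$$dh_j=d\beta_j+\sum_{k\ne j}\frac{ds}{h_j-h_k},\qquad d\theta_j=d\beta_j+\frac12\sum_{k\ne j}\cot\frac{\theta_j-\theta_k}2\,ds .$$
The first system has a unique strong solution [16, §4.3], so we may use the same Brownian motions $\beta_j$ in both.

Suppose that $j$ maximises $\theta_j-h_j$. Then $\theta_j-\theta_k\ge h_j-h_k$ for every $k$, and both sides have the same sign. Hence $(\theta_j-\theta_k)^{-1}\le(h_j-h_k)^{-1}$. The reverse inequality holds at a minimum. Since $\frac12\cot\frac\theta2=\theta^{-1}+O(\theta)$ for $|\theta|\le1$, the quantity $\delta=\max_j|\theta_j-h_j|$ satisfies
$$\delta'\le CN\big(\delta+\max_j|h_j|\big)$$
as long as the bracket is below $\frac12$. We have $Nt_*=2\lambda^2$, and $\sup_{s\le t_*}\max_j|h_j|\ll\lambda$ with overwhelming probability. Gronwall's inequality gives $\delta\ll\lambda^3$.

Both $W$ and $e^{iA'}$ have conjugation invariant laws, so we may give them the same Haar distributed eigenvectors. The levels of $U_*W$ and $U[V']$ then also agree up to $N^{-1/2+o(1)}$.

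Because $|\psi'|\ll\psi$, these displacements change $d$ by a factor $1+O(N^{-1/2+o(1)})$. Together with (5.3) and (5.5), this proves Proposition 1. ∎

*Proof of Theorem 2(i).* The Fourier transform of $\psi$ has no zeros. By Wiener's theorem, its translates span a dense subspace of $L^1(\mathbb R)$. After averaging over a uniform centre $E$, the levels $x_j-E$ of either matrix have intensity exactly $2$. Replacing a test function by an $L^1$-approximation within $\varepsilon$ therefore changes the linear statistic by at most $2\varepsilon$ in mean. For a finite combination of translates of $\psi$, we apply Proposition 1 with an exponential $F$. ∎

## 6 Relaxation to the CUE

We now compute the statistics of $U_*W$. Let $\kappa,\kappa'$ run over the half-integers. The character expansion of the heat kernel, Weyl's character and integration formulae, and the Cauchy–Binet identity give the joint density of the levels (compare [12]). For distinct $a_\mu$ it is proportional to
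$$\det\big[e_N(-\kappa x_j)\big]_{|\kappa|<N,\,j}\ \det\Big[\sum_{\kappa'}e^{-t\kappa'^2/N^2}e_N\big(\kappa'(x_j-a_\mu)\big)\Big]_{j,\mu}. \tag{6.1}$$
Define coefficients $c_{\kappa'\kappa}$ by
$$\zeta^{\kappa'+N-1/2}\equiv\sum_{|\kappa|<N}c_{\kappa'\kappa}\,\zeta^{\kappa+N-1/2}\quad\text{modulo}\quad\Pi(\zeta)=\prod_\mu\big(\zeta-e_N(-a_\mu)\big).$$
Then $e_N(-\kappa'a_\mu)=\sum_\kappa c_{\kappa'\kappa}e_N(-\kappa a_\mu)$, and $c_{\kappa'\kappa}=\delta_{\kappa'\kappa}$ for $|\kappa'|<N$.

The second determinant in (6.1) is thus proportional to the one formed from the functions
$$\sum_{\kappa'}c_{\kappa'\kappa}\,e^{-t(\kappa'^2-\kappa^2)/N^2}e_N(\kappa'x),\qquad|\kappa|<N .$$
These are biorthonormal on $[0,N)$ to the functions $N^{-1}e_N(-\kappa x)$. A density given by two such determinants is determinantal, and its kernel is the sum of the products of dual functions [17]. Here the kernel is
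$$\mathsf K_t(x,x')=\frac1N\sum_{|\kappa|<N}\sum_{\kappa'}c_{\kappa'\kappa}\,e^{-t(\kappa'^2-\kappa^2)/N^2}\,e_N(\kappa'x-\kappa x'). \tag{6.2}$$
By continuity, this remains valid when some of the $a_\mu$ coincide.

**Lemma 3.** *There are constants $C_D$, depending only on $D$, such that for $t\ge1$ and all $x,x'$,*
$$\Big|\mathsf K_t(x,x')-\frac{\sin2\pi(x-x')}{N\sin(\pi(x-x')/N)}\Big|\le\frac{C_D}t .$$

*Proof.* The terms with $|\kappa'|<N$ give the fraction. The initial levels are $D$-periodic, so $\Pi(\zeta)=\Pi_0(\zeta^M)$, where $\Pi_0$ has degree $2D$ and unimodular roots. Hence $c_{\kappa'\kappa}=0$ unless $\kappa'=\kappa+lM$ with $l\in\mathbb Z$.

In that case $c_{\kappa'\kappa}$ is an entry of a power of the companion matrix of $\Pi_0$, with exponent of modulus at most $|l|+2D$. This matrix has bounded entries and unimodular eigenvalues. Its triangular form gives
$$|c_{\kappa+lM,\kappa}|\le C_D(1+|l|)^{2D}. \tag{6.3}$$
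For $|\kappa'|>N$ we have $\kappa'^2-\kappa^2\ge|l|M(|\kappa'|-|\kappa|)$. The last factor is at least $N-|\kappa|$, and at least $N$ if $|l|\ge3D$. The sum over $l$ is therefore at most $C_D\exp(-t(N-|\kappa|)/DN)$. Summing over $\kappa$ and dividing by $N$ proves the lemma. ∎

*Proof of Theorem 1.* Choose $D_0(N)\to\infty$ so slowly that $\max_{D\le D_0}C_D/t\to0$. Let $\mathcal N$ consist of the $N$ satisfying (3.3) and $D\le D_0(N)$. By appendix B it has the stated density. We may assume (3.4), which holds with probability tending to one.

By Lemma 3, the unfolded kernel of $U_*W$ is bounded and converges locally uniformly to the sine kernel. By Theorem 2(i), the process $\Xi_\vartheta$ of $U$, with both $\vartheta$ and the field random, converges in law to the sine process.

(i) Let $\Psi_\ell$ be the average of $\Psi$ over shifts by $[0,\ell]$. The two functions have the same average over $\vartheta$. Hence
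$$\limsup_N\mathbb E\Big|\frac1{2N}\int_0^{2N}\Psi(\Xi_\vartheta)\,d\vartheta-\mathbb E_{\rm sine}\Psi\Big|\le\mathbb E_{\rm sine}\big|\Psi_\ell-\mathbb E_{\rm sine}\Psi\big| .$$
The right side tends to zero as $\ell\to\infty$, since the sine process is ergodic under shifts [18]. The argument also applies to bounded $\Psi$ that are continuous almost surely for the sine process.

(ii) Let $\Psi$ indicate that $[0,s]$ contains no point. Its average over $\vartheta$ is
$$\frac1{2N}\sum_{j=1}^{2N}(\vartheta_{j+1}-\vartheta_j-s)_+ ,$$
a convex function of $s$ with right derivative $I_N(s)-1$. Its limit is the gap probability of the sine process, which is smooth with derivative $I_{\rm CUE}-1$. Convexity gives convergence of the derivatives, and monotonicity makes it uniform.

(iii) Put $\check h(\vartheta)=\int h(\tau)e(\tau\vartheta)\,d\tau$, and choose $\phi\in C_c(\mathbb R)$ with integral one. By Poisson summation, the left side of (iii) is the $\vartheta$-average of
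$$\Psi(\Xi_\vartheta)=\iint\phi(y)\,\check h(y-y')\,d\Xi_\vartheta(y)\,d\Xi_\vartheta(y') .$$
With $d=d_U(\vartheta/2)$ we have $|\Psi|\ll d^2$. Cutting off $\check h$ at distance $\ell$ changes $\Psi$ by $O(d^2/\ell)$.

For $U_*W$ the kernel is bounded, so the numbers of levels in unit intervals have bounded third moments, and so does $d$. By Proposition 1, $\mathbb E\,d^3$ is bounded for $U$ too. Thus $\Psi$ is approximated in mean, uniformly in $N$, by bounded continuous functions, and (i) applies. The limit is
$$\check h(0)+\int\check h(y)\Big(1-\frac{\sin^2\pi y}{\pi^2y^2}\Big)dy=\int_0^\infty h(\tau)\min(\tau,1)\,d\tau .\qquad∎$$

*Proof of Theorem 2(ii).* Fix $l\in\mathbb Z$. By (6.2), the levels of $U_*W$ satisfy
$$\mathbb E\sum_{j=1}^{2N}e(-lx_j/D)=\sum_{|\kappa|<N}c_{\kappa+lM,\kappa}\,e^{-t((\kappa+lM)^2-\kappa^2)/N^2}.$$
By (6.3), this differs by $o(N)$ from its value $\sum_\mu e(-la_\mu/D)$ at $t=0$.

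Proposition 1 with linear $F$ gives $\mathbb E\,d_U(y)-\mathbb E\,d_{U_*W}(y)=o(1)$ uniformly in $y$. We integrate against $e(-ly/D)$ over a period $N$. Since the Fourier transform of $\psi$ does not vanish, the same asymptotic formula holds for $U$.

Finally, the function $\min(1,\operatorname{dist}(x,\{a_\mu\})/\varepsilon)$ is $D$-periodic and Lipschitz, and it vanishes at the $a_\mu$. Approximating it uniformly by its Fejér means shows that its expected sum over the levels of $U$ is $o(N)$. ∎

## 7 Kronecker maps with spin

The other ergodic example of [4] is the translation $(p,q)\mapsto(p+\beta,q+\alpha)$. Its quantisation is $T=X^bZ^{-a}$, with $a$ the integer nearest to $N\alpha$. Suppose that
$$\|n\alpha+m\beta\|\ge c(|n|+|m|)^{-\tau}\qquad\text{for all }(n,m)\ne(0,0).$$
This holds for almost all pairs, and for the algebraic pair used in [4].

**Theorem 3.** *Replace $U_0$ by $T$ in (3.1), assume (3.2), and let $\rho$ be uniform. With probability tending to one, the levels of $U$ agree up to $N^{-1/2+o(1)}$ with those of two rotated copies of $T$. In particular, CUE statistics occur along no subsequence.*

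*Proof.* Consider the operators $X^nZ^m\otimes\sigma$ with $\sigma\in\{1,\sigma_z,\sigma_x\pm i\sigma_y\}$. Conjugation by $U_*$ multiplies them by $e_N(na+mb)$ if $\sigma$ is diagonal, and by $e_N(na+mb\mp2\rho)$ otherwise.

Let $|n|,|m|\le4K$. With probability $1-O(1/K)$ in $\rho$, all these factors are at distance at least $N^{-o(1)}$ from $1$, except when $n=m=0$ and $\sigma$ is diagonal. We can therefore solve $U_*^{-1}YU_*-Y=A$ mode by mode. The solution $Y$ is Hermitian, and its coefficients have absolute sum at most $N^{-1/2+o(1)}$.

The Baker–Campbell–Hausdorff formula gives
$$e^{-iY}Ue^{iY}=U_*e^{-i(Y+A)}e^{iA}e^{iY}=U_*e^{iA_2}+O(N^{-3/2+o(1)}).$$
Here $A_2$ is Hermitian, has degree at most $4K$, and has coefficients of absolute sum at most $N^{-1+o(1)}$. A second conjugation of the same kind removes all modes of $A_2$ except a constant $\gamma_0+\gamma_3\sigma_z$. Thus $U$ is unitarily equivalent to $U_*e^{i(\gamma_0+\gamma_3\sigma_z)}+O(N^{-3/2+o(1)})$, which proves the first assertion.

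Put $D'=\gcd(a,b,N)$. The operator $T^{N/D'}$ is a scalar, and $T$ is conjugate to $e_N(D')T$. Hence the distinct levels of $T$ are equidistant. The spacings of two rotated copies take at most three values, whereas $I_{\rm CUE}$ is continuous. ∎

## 8 Conclusions

We have proved that a spin coupling produces CUE statistics for quantum maps whose classical limit is uniquely ergodic, non-mixing and of zero entropy. This establishes the phenomenon observed by Haag and Keppeler in a regime where the coupling is far weaker than theirs. The transition follows Dyson's Brownian motion, with time parameter proportional to $\lambda^2N$.

The same field leaves the spectrum of a Diophantine Kronecker map rigid. At weak coupling, therefore, ergodicity and the breaking of symmetries do not suffice for generic statistics. What separates the two examples is the shear in (2.1). Fields of order one that are independent of $N$, and the almost integrable maps of [4], remain open.

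## Appendix A. Egorov property

Let $F$ be a smooth scalar function on the torus. From (2.1) and $|\beta-b/N|\le1/(2N)$ we obtain
$$\|U_0^{-1}\operatorname{Op}(F)U_0-\operatorname{Op}(F\circ S_\beta)\|\ll N^{-1}.$$
The commutator of $X^nZ^m$ and $X^{n'}Z^{m'}$ has norm at most $2\pi|nm'-mn'|/N$. So, with overwhelming probability, $\|[A,\operatorname{Op}(F)\otimes1]\|\ll N^{-3/2+o(1)}$. The constant field commutes with scalar observables. For every fixed $l\in\mathbb N$, iteration gives
$$\|U^{-l}(\operatorname{Op}(F)\otimes1)U^l-\operatorname{Op}(F\circ S_\beta^l)\otimes1\|\ll N^{-1}.$$
This is the same error as without spin.

## Appendix B. Admissible values of $N$

**Lemma 4.** *Fix $c>0$. Suppose that $\beta$ has a convergent with denominator $q_*\in[N_0^c,N_0^{1-c}]$. Let $0<\varepsilon\le1$ and $0\le Q'\le N_0^{c/4}$. The number of $N\in[N_0,2N_0)$ for which $|wb|_N\le Q'$ for some $0<w\le\varepsilon N$ is*
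$$O\big((Q'+1)\,N_0\,(\varepsilon+N_0^{-c/2})\big).$$

*Proof.* Write $wb-uN=k$ with $|k|\le Q'$. After dividing by a common factor, we may assume $\gcd(w,u)=1$. For fixed $w,u,k$, the integer $N$ lies in one residue class modulo $w$, which leaves $O(N_0/w)$ values. Moreover $|w\beta-u|\le(Q'+w)/N_0$, so there are $O(1)$ values of $u$ for each $w$. The count is therefore
$$\ll(Q'+1)N_0\sum_w\frac1w ,$$
summed over $w\le2\varepsilon N_0$ with $\|w\beta\|\le(Q'+w)/N_0$.

Any $q_*$ consecutive multiples of $\beta$ are at least $1/(2q_*)$ apart modulo one. In particular, every $w$ in the sum satisfies $w\ge\min(q_*,N_0/(2q_*)-Q')\gg N_0^c$. A block $Y\le w<2Y$ contributes
$$\ll\frac1Y\Big(1+\frac Y{q_*}\Big)\Big(1+\frac{q_*(Q'+Y)}{N_0}\Big)\ll\frac Y{N_0}+(Q'+1)N_0^{-c}.$$
Summation over dyadic $Y\le2\varepsilon N_0$ completes the proof. ∎

Suppose that the second condition in (3.3) fails, with $Q\in[Q',2Q')$. We apply the lemma with $\varepsilon=Q'^{-2}$ and with $2Q'$ in place of $Q'$. The proportion of such $N$ in $[N_0,2N_0)$ is $O(1/Q'+Q'N_0^{-c/2})$. Since $Q\to\infty$ and $Q=N^{o(1)}$, the sum over dyadic $Q'$ tends to zero.

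If $D>D_0$, then $w=N/D$ satisfies $|wb|_N=0$. By the lemma with $Q'=0$, the proportion of such $N$ is $O(1/D_0+N_0^{-c/2})$. This also covers the first condition in (3.3).

For Diophantine $\beta$, each convergent denominator is bounded by a fixed power of the preceding one. The lemma then applies to all large $N_0$, and $\mathcal N$ has density one. For an arbitrary irrational $\beta$, it applies with $c=\frac14$ to all $N_0\in[q_*^{4/3},q_*^4]$, for every convergent denominator $q_*$. Hence $\mathcal N$ has upper density one.
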